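# Bundle gerbes on finite dimensional fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine which classes in $H^3(M,\mathbb Z)$, for $M$ compact, are Dixmier-Douady classes of bundle gerbes on fibre bundles with compact fibres. They are the classes with a multiple that is a cup product with local coefficients, and the fibre can always be chosen closed and simply connected. For arbitrary finite dimensional fibres, the classes that occur are exactly those vanishing on $\pi_3(M)$, provided the torsion of $\pi_2(M)$ has finite exponent. A closed seven-manifold shows that this proviso cannot be dropped.

**Mathematics Subject Classification:** 53C08, 55R10, 55N25.

## 1. Introduction

In [1] Murray introduced bundle gerbes and asserted that one with non-zero Dixmier-Douady class needs a fibration $Y\to M$ with infinite dimensional fibres. Murray and Stevenson [2] corrected this. They showed that the class is torsion when $M$ is simply connected and the fibres are connected and finite dimensional, and gave non-torsion examples with disconnected fibres. Roberts [3] obtained torsion theorems for lifting bundle gerbes over more general bases, and noted that the argument of [2] only needs $\pi_3(M)$ to span the third homology modulo torsion.

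These results give conditions that force torsion. My aim is to say which classes actually occur. The closest result of this kind that I know is due to Gorokhovsky, Sullivan and Xie [4]. For commutative differential graded algebras over $\mathbb Q$ they show that any class killed by an algebraic fibration with fibre of finite cohomological dimension is killed by an iterated odd spherical one. That setting sees only nilpotent monodromy, and the answer for fibre bundles is different (Example 4.1).

Throughout, manifolds are smooth, finite dimensional and second countable, $M$ is connected, and fibre bundles are smooth and locally trivial. Say that a fibre bundle $Y\to M$ *carries* $\alpha\in H^3(M,\mathbb Z)$ if $\alpha$ is the Dixmier-Douady class of a bundle gerbe $P\to Y^{[2]}$. A *twisted cup product* is a class
$$
a\cup b\in H^3(M,\mathbb Z),\qquad a\in H^1(M,\Lambda^*),\quad b\in H^2(M,\Lambda), \tag{1.1}
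$$
where $\Lambda$ is a local system of finitely generated free abelian groups.

**Theorem 1.** *Let $M$ have the homotopy type of a finite complex. The following conditions on $\alpha\in H^3(M,\mathbb Z)$ are equivalent.*

1. *$\alpha$ is carried by a fibre bundle whose fibre has finitely generated integral homology, for instance a compact fibre.*
2. *$\alpha$ is carried by a fibre bundle whose fibre is closed and simply connected.*
3. *Some positive multiple of $\alpha$ is a twisted cup product.*

To treat all finite dimensional fibres, let $W_m=S^1\cup_m e^2$ for $m\ge0$. The suspension $\Sigma W_m=S^2\cup_m e^3$ has $H^3(\Sigma W_m,\mathbb Z)=\mathbb Z/m$, and $\Sigma W_0\simeq S^2\vee S^3$. For a map $f\colon\Sigma W_m\to M$ write $\alpha_f=f^*\alpha$, regarded as an element of the ring $\mathbb Z/m$.

**Theorem 2.** *Let $M$ be any connected manifold and $\alpha\in H^3(M,\mathbb Z)$.*

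*(a) If $\alpha$ is carried by a fibre bundle with fibres of dimension less than $2N$, then $N!\,\alpha_f^N=0$ for all $m$ and $f$.*

*(b) If there is an $n\geq1$ with $n\alpha_f=0$ for all $m$ and $f$, then $\alpha$ is carried by a finite dimensional fibre bundle.*

*(c) If the torsion subgroup of $\pi_2(M)$ has finite exponent, then $\alpha$ is carried by a finite dimensional fibre bundle if and only if it vanishes on $\pi_3(M)$.*

The hypothesis of (c) holds, for example, if $\pi_2(M)$ is finitely generated or torsion free. One might hope to remove it, but that is impossible.

**Theorem 3.** *There is a closed seven-manifold $M$ with a class in $H^3(M,\mathbb Z)$ which vanishes on $\pi_3(M)$ and is carried by no finite dimensional fibre bundle.*

One case remains open. When $\pi_2(M)$ has unbounded torsion there is a gap between (a) and (b), and I do not know whether the condition in (a) is sufficient. A simple undecided example is the class equal to $p$ on each summand of $\bigvee_p\Sigma W_{p^2}$, where $p$ runs over the primes.

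Sections 2 and 3 collect two tools. Section 4 constructs the bundles of Theorem 1, and Sections 5 and 6 show that no other classes occur. Section 7 proves Theorem 2(a) and Theorem 3. Sections 8 and 9 complete the proof of Theorem 2. I assume the definitions of [1] and standard algebraic and differential topology.

## 2. Trivialisations of a three class

We begin with a well-known fact:
$$
\pi\colon Y\to M \text{ carries } \alpha \iff \pi^*\alpha=0. \tag{2.1}
$$
The pull-back of $Y$ to itself has a section, so $\pi^*$ kills the class of any bundle gerbe on $Y$ [1, Example 5.1].

Conversely, represent $\alpha$ by a $\mathbb C^\times$ cocycle $g_{ijk}$ on a good cover $\{U_i\}$. If $\pi^*\alpha=0$ then $\pi^*g$ is the coboundary of some $h_{ab}$ on a refinement $\{V_a\}$, with $V_a\subset\pi^{-1}(U_{i(a)})$. The functions $h_{ab}\,g_{i\,i(a)\,i(b)}^{-1}$ define a $\mathbb C^\times$ bundle $Q_i$ on $\pi^{-1}(U_i)$. These bundles are isomorphic on overlaps, by isomorphisms which satisfy the cocycle condition up to the factor $g_{ijk}^{\pm1}$. That factor is constant along the fibres of $\pi$, so the bundles $Q_{i,y}^*\otimes Q_{i,y'}$ glue to a bundle gerbe on $Y^{[2]}$. It or its dual has class $\alpha$.

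Now fix an integral singular cocycle $A$ representing $\alpha$. If $\phi\colon Z\to M$ is a space over $M$, a *trivialisation* on $Z$ is an integral two-cochain $t$ with $\delta t=\phi^*A$, taken modulo coboundaries. Trivialisations exist precisely when $\phi^*\alpha=0$, and they then form a torsor $T(Z)$ for $H^2(Z,\mathbb Z)$. They pull back along maps over $M$. Fibrewise homotopic maps induce the same pull-back, because $Z\times[0,1]\to Z$ induces a bijection of torsors.

Trivialisations can be glued. If two of them agree on a common subspace, their representatives differ there by some $\delta\sigma$. Extending $\sigma$ by zero, we can change one representative so that they agree exactly. Hence $\alpha$ vanishes on $Z$ in each of two situations:

* $Z$ is the union of two manifolds along their common boundary, and they have trivialisations which agree there;
* $Z$ is the union of subspaces $Z_1\subset Z_2\subset\cdots$ with compatible trivialisations, and every compact set lies in some $Z_i$.

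Finally we need to divide by integers:
$$
\text{if } Y \text{ carries } n\alpha,\ n\ge1, \text{ then a projective space bundle over } Y \text{ carries } \alpha. \tag{2.2}
$$
Serre's theorem [5, Théorème 1.6] says that every torsion class in $H^3$ of a finite complex is the obstruction to lifting some principal $PU(k)$ bundle to $U(k)$. The class $\pi^*\alpha$ is the Bockstein of a class in $H^2(Y,\mathbb Z/n)$. It is therefore pulled back from a torsion class on a finite skeleton of $K(\mathbb Z/n,2)$, and the theorem applies even if $Y$ is not compact.

Over the associated $\mathbb{CP}^{k-1}$ bundle the structure group reduces to the stabiliser of a line. This subgroup lifts to $U(k)$, so the obstruction vanishes there. The composite projection to $M$ is locally trivial, since a principal bundle on the product of a ball and a fibre is pulled back from the fibre. This proves (2.2).

## 3. Thickening fibrewise maps

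We shall twice need to replace maps by embeddings. The method is a standard one in fibre smoothing; compare [6].

Let $X$ be a compact $d$-manifold, possibly with boundary. Consider bundles $E\to X$ with closed fibres of dimension at most $e$, and put $q=d+e$. For each such $E$ choose a vector bundle $\nu_0$ on $E$ whose sum with the vertical tangent bundle $T^vE$ is trivial of rank $e+q+1$. This is possible because the rank of $\nu_0$ exceeds $\dim E$. Let $D(E)$ be the closed disc bundle of $\nu=\nu_0\oplus\mathbb R^{2q+1}$. It is a bundle over $X$ with trivial vertical tangent bundle, and its fibres are compact, of a dimension depending only on $d$ and $e$.

I claim that *for any map $f\colon E\to E'$ over $X$, the composite $D(E)\to E\to E'\subset D(E')$ is fibrewise homotopic to a fibrewise embedding into the interior of $D(E')$.*

First make $f$ smooth by a fibrewise homotopy. Choose an embedding $j$ of $E$ in the open unit ball of $\mathbb R^{2q+1}$. Then $(f,0,j)$ embeds $E$ in the interior of $D(E')$, over $X$. The sum of its vertical normal bundle with $T^vE$ is trivial, so that normal bundle is stably isomorphic to $\nu$. The two have the same rank, which exceeds $\dim E$, so they are isomorphic. A fibrewise tubular neighbourhood is the required embedding.

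## 4. The bundle gerbe of a twisted cup product

We prove that (3) implies (2) in Theorem 1. A finite complex is a retract of a closed manifold, namely the double of a regular neighbourhood in Euclidean space. Both conditions are preserved by pull-back, so we may assume that $M$ is closed.

Let $n\alpha=a\cup b$ as in (1.1), and let $\mathbb T=(\Lambda\otimes\mathbb R)/\Lambda$, a flat bundle of tori. The sheaf of smooth sections of $\Lambda\otimes\mathbb R$ is fine, so smooth $\mathbb T$-torsors are classified by $H^2(M,\Lambda)$. The torsor with class $b$ acquires a section when pulled back to itself. Thus $b$, and hence $n\alpha$, vanishes on its total space. By (2.2) we obtain a bundle $Z\to M$ with closed connected fibre $F$ and a trivialisation $t\in T(Z)$.

It remains to kill $\pi_1(F)$, which we do by a smooth version of the fibrewise join. Let $S\to Z^{[2]}$ be the circle bundle with Chern class $\mathrm{pr}_1^*t-\mathrm{pr}_2^*t$. The two projections $p_1,p_2\colon S\to Z$ satisfy
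$$
p_1^*t=p_2^*t. \tag{4.1}
$$
Apply Section 3 to $p_1$ and $p_2$, and let $Z'$ be the fibrewise double of $D(Z)$, a sphere bundle over $Z$. We get two fibrewise embeddings $\iota_1,\iota_2\colon D(S)\to Z'$, whose projections to $Z$ are fibrewise homotopic to $p_1$ and $p_2$.

Take two copies of $Z'$, remove the interior of $\iota_k(D(S))$ from the $k$th, and glue along $\partial D(S)$. The result is a bundle $Y\to M$ with closed fibres. By (4.1) the pull-backs of $t$ to the two halves agree on their common boundary, so $Y$ carries $\alpha$.

All the discs and spheres used have dimension at least two, and the submanifolds removed have codimension at least three. By van Kampen's theorem the fibre of $Y$ is connected, with fundamental group the pushout
$$
\pi_1(F)*_{\pi_1(S_0)}\pi_1(F), \tag{4.2}
$$
where $S_0$ is the fibre of $S\to M$. As $S_0$ is a circle bundle over $F\times F$, its fundamental group maps onto $\pi_1(F)\times\pi_1(F)$. Elements mapping to $(g,1)$ and $(1,g)$ kill the two factors in (4.2). So the fibre is simply connected.

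**Example 4.1.** Let $M$ be a closed oriented three-manifold with infinite fundamental group. By the work of Perelman and Agol, $M$ has a finite cover with positive first Betti number; see [7]. If $\Lambda$ is the direct image of $\mathbb Z$ from this cover, then $H^1(M,\Lambda^*)$ contains an element $a$ of infinite order. Poincaré duality provides $b$ with $a\cup b\ne0$. Hence every class in $H^3(M,\mathbb Z)=\mathbb Z$ is carried by a bundle with closed simply connected fibres.

This includes the hyperbolic homology spheres. Their rational models are those of $S^3$, whose generator survives in all the algebraic fibrations considered in [4].

## 5. An algebra with no first cohomology

The obstacle to proving the converse is monodromy. We remove it by enlarging the coefficients to an algebra of matrix coefficients, a device borrowed from the theory of relative Malcev completion [8].

Let $M$ have the homotopy type of a finite complex and put $G=\pi_1(M)$. Call a finite dimensional rational representation of $G$ *integral* if it contains an invariant lattice. Sums, tensor products, duals, subrepresentations and quotients of integral representations are integral.

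Let $G$ act on functions $u\colon G\to\mathbb Q$ by $(gu)(h)=u(g^{-1}h)$. Let $\mathcal O$ be the set of functions whose translates span an integral representation. It is a commutative algebra under pointwise multiplication, and is the directed union of its integral subrepresentations. We need three properties.

The first is
$$
H^0(M,\mathcal O)=\mathbb Q,\qquad H^1(M,\mathcal O)=0. \tag{5.1}
$$
Invariant functions are constant, which gives the first equation. For the second, let $c\colon G\to\mathcal O$ be a crossed homomorphism. As $G$ is finitely generated, $c$ takes values in an integral subrepresentation $V$. Define $u(h)=c(h^{-1})(1)$. The identity $c(h^{-1}g)=c(h^{-1})+h^{-1}c(g)$ gives $gu-u=c(g)$. Choose an invariant lattice $L\subset V$ containing the values of $c$ on a finite generating set. Then $L+\mathbb Zu$ is invariant, so $u\in\mathcal O$ and $c$ is a coboundary.

The second is that $\mathcal O$ untwists every integral representation $V$. If $V_0$ denotes $V$ with the trivial action, then
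$$
\mathcal O\otimes V\cong\mathcal O\otimes V_0. \tag{5.2}
$$
Regard both sides as spaces of functions $G\to V$, and send $\varphi$ to the function $h\mapsto h^{-1}\varphi(h)$. The matrix coefficients of $h$ and of $h^{-1}$ on $V$ lie in $\mathcal O$, so this is a bijection. It is equivariant by direct substitution. If $V$ is an algebra on which $G$ acts by automorphisms, then (5.2) is an isomorphism of algebras and is the identity on $\mathcal O\otimes1$.

The third is that *if the image $\alpha_{\mathcal O}$ of $\alpha$ in $H^3(M,\mathcal O)$ is zero, then a positive multiple of $\alpha$ is a twisted cup product.* The cohomology of a finite complex commutes with directed unions of coefficients. So $\alpha$ already vanishes in $H^3(M,V)$ for some integral $V\subset\mathcal O$ containing the constants. The sequence
$$
0\to\mathbb Q\to V\to V/\mathbb Q\to0 \tag{5.3}
$$
shows that the rational class of $\alpha$ is the image of some $b\in H^2(M,V/\mathbb Q)$ under the connecting map. Up to sign, that map is the cup product with the extension class $a\in H^1(M,(V/\mathbb Q)^*)$.

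Let $\Lambda$ be an invariant lattice in $V/\mathbb Q$. After multiplication by positive integers, $a$ and $b$ come from $\Lambda^*$ and $\Lambda$. Their cup product then differs from a positive multiple of $\alpha$ by a torsion class, and one more multiplication removes the difference.

## 6. Fibres of finite type

We now prove that (1) implies (3). Since (2) obviously implies (1), this will finish Theorem 1. The idea of differentiating the powers of a degree two class is classical and is used, for example, in [4, Theorem 5.7 and the special case preceding it]; compare also [9].

Suppose that $\pi\colon Y\to M$ carries $\alpha$, and that its fibre $F$ has finitely generated integral homology. We do not assume that $F$ is connected. The monodromy representation on $H^*(F,\mathbb Q)$ is integral. By (5.2), the multiplicative Leray-Serre spectral sequence converging to $H^*(Y,\pi^*\mathcal O)$ has
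$$
E_2^{p,q}=H^p\big(M,\mathcal O\otimes H^q(F,\mathbb Q)\big)\cong H^p(M,\mathcal O)\otimes H^q(F,\mathbb Q) \tag{6.1}
$$
as algebras. By (5.1) the column $p=0$ is $H^*(F,\mathbb Q)$ and the column $p=1$ is zero. So no $d_2$ enters the column $p=3$, and
$$
E_3^{0,q}\subset H^q(F,\mathbb Q),\qquad E_3^{3,q}\subset H^3(M,\mathcal O)\otimes H^q(F,\mathbb Q). \tag{6.2}
$$

Since $\pi^*\alpha=0$, the element $\alpha_{\mathcal O}\otimes1\in E_3^{3,0}$ equals $d_3x$ for some $x\in E_3^{0,2}$. Let $N\ge1$ be the least integer with $x^N=0$ in $H^*(F,\mathbb Q)$. Then
$$
0=d_3(x^N)=N\,\alpha_{\mathcal O}\otimes x^{N-1}. \tag{6.3}
$$
By (6.2) this equation holds in the tensor product of rational vector spaces, where $x^{N-1}\neq0$. Hence $\alpha_{\mathcal O}=0$, and Section 5 gives (3).

**Example 6.1.** Let $\Gamma$ be a torsion free cocompact lattice in $SL(3,\mathbb C)$, and let $M=\Gamma\backslash SL(3,\mathbb C)/SU(3)$. The bi-invariant three-form on the compact dual $SU(3)$ corresponds to a non-zero parallel form on $M$, so $H^3(M,\mathbb Z)$ is infinite. Every class is carried by the universal cover, which is contractible.

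On the other hand, Margulis [10, Chapter IX] proved that $H^1(\Gamma,V)=0$ for every finite dimensional real representation $V$. So all twisted cup products are torsion, and only the torsion classes are carried by bundles with compact fibres.

## 7. Moore spaces and a counterexample

To prove Theorem 2(a), suppose that $Y$ carries $\alpha$ and has fibre $F$ of dimension less than $2N$. Pull $Y$ back along $f\colon\Sigma W\to M$, where $W=W_m$. The result is trivial over the two cones. It is therefore given by a clutching map $\mu\colon W\times F\to F$, which we may take to be the identity over the base point of $W$.

Let $v\in H^2(W,\mathbb Z)=\mathbb Z/m$ be the class whose suspension is $f^*\alpha$. As $f^*\alpha$ vanishes on the total space, the Mayer-Vietoris sequence gives $x,x'\in H^2(F,\mathbb Z)$ with $\mu^*x=v+x'$ on $W\times F$. Restriction to the base point of $W$ shows that $x'=x$.

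Fix $y\in F$ and define $W^N\to F$ by
$$
(w_1,\dots,w_N)\mapsto\mu(w_1,\mu(w_2,\dots\mu(w_N,y)\dots)). \tag{7.1}
$$
This pulls $x$ back to $v_1+\dots+v_N$, where $v_i$ is $v$ on the $i$th factor. For dimensional reasons $x^N=0$ and $v_i^2=0$. So $N!\,v_1\cdots v_N=0$ in $H^{2N}(W^N,\mathbb Z)=\mathbb Z/m$. This is the equation $N!\,\alpha_f^N=0$. Taking $m=0$ shows in particular that $\alpha$ vanishes on $\pi_3(M)$.

We turn to Theorem 3. Fix a prime $p$. Abels [11] proved that the group $\Gamma$ of upper triangular $4\times4$ matrices over $\mathbb Z[1/p]$ with diagonal $(1,p^i,p^j,1)$, $i,j\in\mathbb Z$, is finitely presented. Write $\Gamma=B\rtimes G$, where $G$ is the upper left $3\times3$ block and $B=\mathbb Z[1/p]^3$ is the last column. The first basis vector $e\in B$ is fixed by $G$ and is divisible in $B$ by every power of $p$.

The group $G$ is finitely presented, being a retract of $\Gamma$. Recall that the kernel of a surjection from a finitely generated group to a finitely presented one is finitely generated as a normal subgroup. Applied to $\Gamma\to G$, this gives a surjection of modules $\varphi\colon\mathbb ZG^l\to B$. Applied to $\mathbb ZG^l\rtimes G\to\Gamma$, it shows that $\ker\varphi$ is a finitely generated module. So $\varphi^{-1}(\mathbb Ze)$ has finitely many generators $r_j$, and $\varphi(r_j)=n_je$ for some integers $n_j$.

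Take a finite two-complex with fundamental group $G$ and wedge on $l$ two-spheres. These contribute a summand $\mathbb ZG^l$ to $\pi_2$. Attach a three-cell along each $r_j$ to obtain a finite complex $K$. Let $\alpha$ be the cocycle with value $n_j$ on the $j$th three-cell. Because $e$ is fixed by $G$, every cellular three-chain $z$ of the universal cover $\tilde K$ satisfies
$$
\varphi(\partial z)=\alpha(z)\,e. \tag{7.2}
$$
In particular $\alpha$ vanishes on the three-cycles of $\tilde K$, and hence on $\pi_3(K)$.

Now let $m=p^k$ and choose $b\in\mathbb ZG^l$ with $\varphi(b)=e/m$. Then $mb\in\varphi^{-1}(\mathbb Ze)$, so $mb=\partial z$ for some $z$, and $\alpha(z)=1$ by (7.2). The group of cellular three-chains is $\pi_3(\tilde K,\tilde K^{(2)})$. So $b$ and $z$ together define a map $f\colon\Sigma W_m\to K$ with $\alpha_f=1$.

Finally, replace $K$ by a homotopy equivalent three dimensional polyhedron in $\mathbb R^8$, and let $M$ be the boundary of a smooth regular neighbourhood. The retraction $M\to K$ is four-connected, so all the maps $f$ lift to $M$ up to homotopy. The pull-back of $\alpha$ to $M$ vanishes on $\pi_3(M)$. If it were carried by a finite dimensional fibre bundle, Theorem 2(a) would give an $N$ with $N!$ divisible by every $p^k$. This proves Theorem 3.

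## 8. Bundles of lens spaces

For Theorem 2(b) we need one piece of obstruction theory. Write $x=c_1(\mathcal O(1))\in H^2(\mathbb{CP}^{2c},\mathbb Z)$, where $\mathcal O(1)$ is the hyperplane bundle.

I claim that *for all $c,k\geq1$ there is an integer $r=r(c,k)\geq1$ with the following property. Let $X$ be a compact manifold of dimension at most $2c$, let $\mu,\lambda\in H^2(X,\mathbb Z)$, and let $E$ be the circle bundle over $X\times\mathbb{CP}^{2c}$ with Chern class $kx+\mu$. Then there is a map $h\colon E\to\mathbb{CP}^{2c}$ with*
$$
h^*x=x+r\lambda. \tag{8.1}
$$
Any positive multiple of $r$ then has the same property. What matters is that the target has not grown, and that $r$ is independent of $\mu$ and $\lambda$.

Both $\mu$ and $\lambda$ are pulled back from the generator $y$ of $H^2(\mathbb{CP}^c,\mathbb Z)$. So let $Z$ be the circle bundle over $\mathbb{CP}^c\times\mathbb{CP}^{2c}$ with Chern class $kx+y$. It is enough to find $r$ such that the bundle
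$$
V_r=\big(\mathcal O(1)\boxtimes\mathcal O(r)\big)^{\oplus(2c+1)}\longrightarrow Z\times\mathbb{CP}^c \tag{8.2}
$$
has a nowhere zero section. Here $\mathcal O(1)$ is pulled back to $Z$ from $\mathbb{CP}^{2c}$. The components of such a section are the homogeneous coordinates of $h$.

Over $Z\times\mathbb{CP}^0$ the coordinates of $\mathbb{CP}^{2c}$ give a nowhere zero section. The obstructions to extending it lie in the groups
$$
H^q\big(Z\times\mathbb{CP}^c,Z\times\mathbb{CP}^0;\pi_{q-1}(S^{4c+1})\big)=\bigoplus_{j=1}^cH^{q-2j}\big(Z,\pi_{q-1}(S^{4c+1})\big). \tag{8.3}
$$
These groups are all finite. For $q<4c+2$ they vanish, and for $q>4c+2$ the coefficients are finite by Serre's finiteness theorem. For $q=4c+2$ they involve only the even cohomology of $Z$ in degrees above $2c$. By the Gysin sequence the even rational cohomology of $Z$ is
$$
\mathbb Q[x,y]/(x^{2c+1},y^{c+1},kx+y)=\mathbb Q[y]/(y^{c+1}),
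$$
which vanishes in those degrees.

Let $\psi_l\colon\mathbb{CP}^c\to\mathbb{CP}^c$ raise each coordinate to the $l$th power. The cellular map $1\times\psi_l$ pulls $V_r$ back to $V_{rl}$, and multiplies the $j$th summand of (8.3) by $l^j$. Suppose that the section of $V_r$ has been extended over the $(q-1)$-skeleton, and take $l$ to be the order of (8.3). The pulled back section of $V_{rl}$ has zero obstruction class. After modification on the $(q-1)$-cells it therefore extends over the $q$-skeleton. Finitely many such steps prove the claim.

## 9. Classes that vanish on compact sets

I claim that *if $X$ is a connected manifold and $\alpha\in H^3(X,\mathbb Z)$ vanishes on every compact submanifold of codimension zero, then $\alpha$ is carried by a finite dimensional fibre bundle with connected fibres.* The bundle will be a thickened telescope of lens space bundles. The construction plays a rational trivialisation against a profinite one, in the manner of Sullivan's arithmetic square.

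Exhaust $X$ by compact submanifolds $X_1\subset X_2\subset\cdots$ of codimension zero, each in the interior of the next. Choose $c\ge1$ with $2c\ge\dim X$. The groups $H_i=H^2(X_i,\mathbb Z)$ are finitely generated and the torsors $T_i=T(X_i)$ are non-empty. Since $\alpha$ vanishes on $H_3(X,\mathbb Z)$, its cocycle $A$ equals $\delta w$ for some rational cochain $w$.

We first choose positive integers $k_1\mid k_2\mid\cdots$ and trivialisations $s_i$ of $k_iA$ on $X_i$, such that $s_i-k_iw$ is a rational coboundary and
$$
s_{i+1}|_{X_i}=(k_{i+1}/k_i)\,s_i. \tag{9.1}
$$
Given $k_i$ and $s_i$, pick $t\in T_{i+1}$. For some multiple $k$ of $k_i$, the rational cocycle $k(t-w)$ is cohomologous to an integral cocycle $\mu$. Put $s=kt-\mu$. Then $s|_{X_i}-(k/k_i)s_i$ is a torsion element of $H_i$. Multiplying $k$ and $s$ by its order gives $k_{i+1}$ and $s_{i+1}$. The same recipe, without the last correction, gives $k_1$ and $s_1$.

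Next let $r_i$ be a multiple of the integer $r(c,k_i)$ of Section 8, chosen so that $r_i\mid r_{i+1}$. The sets $T_i/r_iH_i$ are finite and non-empty and form an inverse system, so their inverse limit is non-empty. Choosing representatives gives $t_i\in T_i$ and $\lambda_i\in H_i$ with
$$
t_i=t_{i+1}|_{X_i}+r_i\lambda_i. \tag{9.2}
$$

Let $E_i$ be the circle bundle over $X_i\times\mathbb{CP}^{2c}$ with Chern class $k_ix+(k_it_i-s_i)$. It is a bundle over $X_i$ whose fibres are lens spaces of dimension $4c+1$. It has the trivialisation $\tau_i=t_i+x$, and by construction $k_i\tau_i=s_i$ on $E_i$.

By (8.1) there is a map $E_i\to X_i\times\mathbb{CP}^{2c}$ over $X_i$ which pulls $x$ back to $x+r_i\lambda_i$. By (9.2) it pulls $t_{i+1}+x$ back to $\tau_i$. By (9.1) it therefore pulls the Chern class of $E_{i+1}$ back to
$$
k_{i+1}\tau_i-s_{i+1}=(k_{i+1}/k_i)(k_i\tau_i-s_i)=0. \tag{9.3}
$$
So it lifts to a map $f_i\colon E_i\to E_{i+1}|_{X_i}$ over $X_i$, and $f_i^*\tau_{i+1}=\tau_i$.

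Now use Section 3 to replace each $f_i$ by a fibrewise embedding of $D(E_i)$ in the interior of $D(E_{i+1})$. The manifolds $D(E_i)$ all have the same dimension. Their union $Y$ is therefore a finite dimensional manifold with a submersion to $X$, and its fibres are connected. The $\tau_i$ give compatible trivialisations on the $D(E_i)$, so $\alpha$ vanishes on $Y$ by Section 2.

To see that $Y\to X$ is locally trivial, take a coordinate ball $U$ in the interior of some $X_i$. The fibrewise boundaries of the $D(E_j)|_U$, $j\geq i$, form a locally finite family of disjoint hypersurfaces in $Y|_U$, each submersing onto $U$. A partition of unity gives a connection on $Y|_U$ tangent to all of them. A horizontal path cannot leave any $D(E_j)$ in which it starts, and $D(E_j)$ has compact fibres. So parallel transport along the rays of $U$ is defined everywhere and trivialises $Y|_U$. This proves the claim.

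We can now prove Theorem 2(b). Let $\tilde\alpha$ be the pull-back of $\alpha$ to the universal cover $\tilde M$. The case $m=0$ of the hypothesis says that $\alpha$ vanishes on $\pi_3(M)$. By Hurewicz's theorem $\pi_3(\tilde M)$ maps onto $H_3(\tilde M,\mathbb Z)$ and $H_2(\tilde M,\mathbb Z)=\pi_2(M)$. Hence
$$
\tilde\alpha\in\operatorname{Ext}(\pi_2(M),\mathbb Z)\subset H^3(\tilde M,\mathbb Z). \tag{9.4}
$$

The restriction of $\tilde\alpha$ to a compact submanifold $C$ factors through $\operatorname{Ext}(B,\mathbb Z)$, where $B$ is the image of $H_2(C,\mathbb Z)$ in $\pi_2(M)$. This group is the sum of the groups $\operatorname{Ext}(\mathbb Z/m,\mathbb Z)$ over the finite cyclic summands of $B$. Each such summand is the image on $H_2$ of a map $f\colon\Sigma W_m\to\tilde M$, and the corresponding component of $\tilde\alpha$ is $\alpha_f$. So $n\tilde\alpha$ vanishes on $C$.

The claim now gives a bundle $Y\to\tilde M$ carrying $n\tilde\alpha$. The composite $Y\to M$ is a finite dimensional fibre bundle carrying $n\alpha$, and (2.2) completes the proof of (b).

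For (c), necessity was shown in Section 7. Conversely, suppose that $\alpha$ vanishes on $\pi_3(M)$ and that $n$ kills the torsion of $\pi_2(M)$. Then $\alpha_f=0$ when $m=0$, and (9.4) holds. For $m>0$ the class $\alpha_f$ is the pull-back of $\tilde\alpha$ along a homomorphism $\mathbb Z/m\to\pi_2(M)$, and $n$ kills that homomorphism. So $n\alpha_f=0$ and (b) applies.

**Example 9.1.** Let $M$ be a simply connected open manifold whose only reduced integral homology is $H_2=\mathbb Q$. Then $H^3(M,\mathbb Z)=\operatorname{Ext}(\mathbb Q,\mathbb Z)$ is non-zero and torsion free, and all its elements vanish on compact submanifolds. Each is therefore carried by a finite dimensional bundle with connected fibres. So the torsion theorem of [2] should be read with a finiteness assumption on the homology of $M$, which its proof uses implicitly.
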